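# The Green's function for cut points of chordal SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For κ ∈ (4,8), we prove that the Green's function for the cut points of chordal SLE$_\kappa$ exists, as conjectured by Zhan, and compute it up to a constant factor. The result holds with no boundary arcs attached and with arbitrary attached arcs, with a uniform power-law error. We also find the boundary behaviour of the Green's function, an ordinary differential equation that characterizes it, and a one-integral formula for κ = 6.

## 1. Introduction and results

Fix $\kappa\in(4,8)$ and put
$$\alpha=\frac{3\kappa}8-1,\quad \nu=\frac4\kappa,\quad \eta=2\nu-1,\quad \sigma=\frac{(\kappa-4)^2}{2\kappa},\quad c_\kappa=\frac{\kappa-4}{8\pi}.$$
Let $\gamma$ be a chordal SLE$_\kappa$ in a Jordan domain $D$ or a half-plane. A point $\gamma(t)\in D$ is a *cut point* if its past $\gamma(0,t)$ and its future $\gamma(t,\infty)$ are disjoint. Let $A_1,A_2$ be disjoint, possibly empty, boundary arcs at the initial and terminal points of $\gamma$. A cut point is *admissible* if its future avoids $A_1$ and its past avoids $A_2$. These are the cut points of $\gamma\cup A_1\cup A_2$ studied in [Z].

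Fix $z\in D$ and a conformal map $\varphi:D\to\mathbb D$ with $\varphi(z)=0$. Label the boundary point $\varphi^{-1}(e^{2iv})$ by $v$, and let $\gamma$ run from $w$ to $a$. A *state* is a tuple $\mathbf b=(w,b_1,y_1,a,y_2,b_2)$ with
$$w\le b_1\le y_1\le a\le y_2\le b_2\le w+\pi,\qquad b_1<a<b_2,\quad w<y_1,\quad y_2<w+\pi .$$
It encodes $A_1=(b_2-\pi,b_1)$ and $A_2=(y_1,y_2)$. Let $P(\mathbf b,r)$ be the probability that $B(z,r)$ contains an admissible cut point, and let $\hat r=r/\operatorname{dist}(z,\partial D)$.

### Previous results

Miller and Wu [MW] proved that the cut points have dimension $2-\alpha$, with a one-point estimate of the form $r^{\alpha+o(1)}$. Zhan obtained sharp asymptotics when the two arcs fill the boundary. For a *configuration* $w<x_1<a<x_2<w+\pi$, put
$$G(w,x_1,a,x_2)=\sin^{\eta}(a-w)\,\sin^\sigma(x_2-x_1)\prod_{j=1}^2|\sin(x_j-w)\sin(x_j-a)|^{1-\nu}.$$

**Theorem Z** ([Z, Theorem 1.1]). *There is $C_0=C_0(\kappa)>0$ such that, if $b_1=y_1$ and $b_2=y_2$, then as $\hat r\to0$,*
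$$P(\mathbf b,r)=C_0\,G(w,b_1,a,b_2)\,|\varphi'(z)|^\alpha r^\alpha\,(1+O(\hat r^{\beta_0})),\qquad \beta_0=1-\tfrac8{5\kappa}.$$
*The implicit constants depend only on $\kappa$.*

Zhan describes the arcs as a compromise. He conjectures that the limit exists without them, asks for its formula, and also raises the case of arcs with no common endpoints. A conformally covariant measure on the cut points was later constructed and studied in [CL, KMS]. To my knowledge, Zhan's questions have remained open. We answer all three.

### New results

Consider complex points with distinct real parts lying in an interval of length less than $\pi$, each point $v$ carrying a real *charge* $\rho_v$. Their *Coulomb product* is
$$\prod_{\Re u<\Re v}\sin(v-u)^{\rho_u\rho_v/2\kappa}.$$
Each sine has positive real part, and we use principal powers.

Given a configuration and $J\subset\{1,2\}$, let $F_J$ be the Coulomb product with these charges:

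- charge $2$ at $w$ and at $a$;
- for $j\notin J$, charge $\kappa-4$ at $x_j$;
- for $j\in J$, charge $\kappa$ at $x_j$ and charge $-4$ at $\zeta_j=\frac{x_j+a}2+it_j$.

Define
$$N_J=c_\kappa^{|J|}\sin^{6/\kappa-1}(a-w)\int_{\mathbb R^J}F_J\prod_{j\in J}dt_j .$$
Thus $N_\emptyset=G$. For a family $f=(f_J)$ of functions of configurations, set
$$\begin{aligned}\langle f\rangle(\mathbf b)={}&f_\emptyset(y_1,y_2)+\int_{b_1}^{y_1}f_{\{1\}}(x_1,y_2)\,dx_1+\int_{y_2}^{b_2}f_{\{2\}}(y_1,x_2)\,dx_2\\&+\int_{b_1}^{y_1}\!\int_{y_2}^{b_2}f_{\{1,2\}}(x_1,x_2)\,dx_2\,dx_1 .\end{aligned}$$
Here $w,a$ are suppressed, and terms in which $f_J$ has an argument $y_j=a$ are omitted. Let $M=\langle N\rangle$.

**Theorem 1.** *For every state, $0<M(\mathbf b)<\infty$, and as $\hat r\to0$,*
$$P(\mathbf b,r)=C_0\,M(\mathbf b)\,|\varphi'(z)|^\alpha r^\alpha\,\big(1+O(\hat r^{\,4/\kappa-1/2})\big).$$
*The implicit constants depend only on $\kappa$.*

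When $A_1=A_2=\emptyset$, $M$ depends only on $\theta=a-w$ and equals
$$\Phi(\theta)=\int_0^\theta\!\int_\theta^\pi N_{\{1,2\}}(0,x_1,\theta,x_2)\,dx_2\,dx_1 .$$
By Theorem 1 and reflection symmetry, $\Phi(\theta)=\Phi(\pi-\theta)$. In particular, for SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$,
$$\lim_{r\downarrow0}r^{-\alpha}\,\mathbb P[\gamma\text{ has a cut point in }B(z,r)]=C_0\,(2\Im z)^{-\alpha}\,\Phi(\arg z).$$

To describe $\Phi$ further, let $\mathcal L=\partial_\theta^2+(2-2\nu)\cot\theta\,\partial_\theta+3-2\nu$ and
$$K(\theta)=\int_\theta^{2\pi-\theta}\!\!\int_{-\theta}^{\theta}(\cos\theta-\cos\phi_1)(\cos\phi_2-\cos\theta)\sin^{2\nu}\Big(\frac{\phi_1-\phi_2}2\Big)\,d\phi_2\,d\phi_1 .$$

**Theorem 2.**

(a) *$\Phi(\theta)/\sin\theta$ extends to a continuous, strictly positive function on $[0,\pi]$.*

(b) *$\Phi$ is the unique solution on $(0,\pi)$ of*
$$(\sin^2\theta\,\mathcal L-2\nu)\,\mathcal L\Phi=2^{3+2\nu}(1+\nu)^2c_\kappa^2\,\sin^{\kappa/2-3}\theta\;K(\theta)$$
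*that is symmetric about $\pi/2$ and is $O(\theta)$ at $0$.*

(c) *For $\kappa=6$,*
$$\Phi(\theta)=\frac{2^{10/3}}{\pi^2}\int_0^{\pi/2}\min(\theta,\pi-\theta,\psi)\,\sin^{4/3}\psi\,d\psi .$$

Zhan writes the Green's function as $|z|^{-\alpha}S(\arg z)$ and suggests that $S(\theta)\sim c\theta$. By (a), it is $\Phi$ that vanishes linearly, while $S(\theta)\sim c\theta^{1-\alpha}$.

Theorem Z is an input to our proof, and our general error exponent is smaller than $\beta_0$. We do not treat two-point functions or Minkowski content.

**Method.** As $\gamma$ approaches $z$, the boundary arc that it can still hit shrinks exponentially in harmonic measure. If $\gamma$ does not return to that arc before the cut point, Theorem Z applies. Explicit barrier functions control the returns and show that $M$ is a martingale. The $N_J$ come from the screening method of Dotsenko and Fateev [DF], used for SLE in [D, LV].

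Besides Theorem Z, we use basic properties of SLE [L, RS], its reversibility [MS], and the coordinate change of [SW]. In particular, a fixed boundary point is almost surely not visited at any time in $(0,\infty)$, and SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$ satisfies [RS, Lemma 6.6]
$$\mathbb P[\gamma\text{ hits }[x-\varepsilon,x]]\le C(\varepsilon/x)^\eta,\qquad x,\varepsilon>0. \tag{1}$$
Positive constants $c,C$ depend only on $\kappa$ unless stated otherwise. By Koebe's distortion theorem we may take $D=\mathbb D$ and $z=0$.

## 2. The functions $N_J$

Write $s_v=\sin(v-w)$ and $k_v=\cot(v-w)$, abbreviated to $s_j,k_j$ when $v=x_j$. Put
$$d_j=|x_j-a|,\qquad \ell=d_1+d_2,\qquad \Delta=\min(s_1,s_2),\qquad \Psi_J=G\Big/\prod_{j\in J}\sin d_j .$$
By concavity, $s_v\ge\Delta$ on $[x_1,x_2]$. Let
$$Z(d_1,d_2)=(d_1d_2)^{1-\nu}(d_1+d_2)^\sigma,\qquad \partial_J=\prod_{j\in J}\partial_{d_j}.$$
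The function $Z$ is homogeneous of degree $\kappa/2-2$, and $\partial_JZ\asymp Z/\prod_{j\in J}d_j$. For $|J|=2$ this follows from
$$\frac{\partial_JZ}Z=\frac{(1-\nu)(1-\nu+\sigma)}{d_1d_2}+\frac{\sigma(\sigma-1)}{\ell^2},$$
since $\ell^2\ge4d_1d_2$ and $\sigma=2(1-\nu)^2/\nu<4(1-\nu)^2$.

The integrand $F_J$ decays like $\prod e^{-4|t_j|}$ and is conjugated by $t\mapsto -t$. So $N_J$ is real and smooth, and the line of $\zeta_j$ may be moved anywhere between $x_j$ and $a$.

**Lemma 3.**

(a) *If $\ell\le\ell_*<\pi$, then $|N_J|\le C(\ell_*)\Psi_J$.*

(b) *If $\ell\le\Delta$, then $\Psi_J\asymp s_a\partial_JZ$ and $N_J=s_a\,\partial_JZ\,(1+O(\ell/\Delta))$.*

*Proof.* Let $F_J^*$ be the value of $F_J$ at $t=0$. We claim that, for all configurations,
$$|F_J|\le CF_J^*\prod_{j\in J}(1+|t_j|/d_j)^{-2-\nu}. \tag{2}$$
Since $|\sin(\phi+it)|^2=\sin^2\phi+\sinh^2t$, factors with negative exponent are largest at $t=0$. Those pairing $\zeta_j$ with $x_j$ and $a$ give the stated decay. The only growing factor is $\sin^{2\nu}(\zeta_2-\zeta_1)$, which grows by at most $C\prod_j(1+\sinh|t_j|/\ell)^{2\nu}$. When it is present, the factors pairing $\zeta_j$ with $x_{3-j}$ have exponent $-2$ and absorb this growth. This proves (2).

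By concavity, $\sin(\Re\zeta_j-w)\ge s_j/2$. If $\ell\le\ell_*$, the sines in $F_J^*$ not involving $w$ are comparable to their arguments. Collecting exponents gives
$$s_a^{6/\kappa-1}F_J^*\prod_{j\in J}d_j\le C(\ell_*)\Psi_J.$$
Integrating (2) proves (a).

If $\ell\le\Delta$, then $s_v\in[\Delta,2\Delta]$ on $[x_1,x_2]$, which gives the first part of (b). Define $F_J^0$ by replacing every $\sin(v-w)$ in $F_J$ by $s_a$, and every other sine by its argument. It also satisfies (2). When all $|t_j|\le\Delta$, we have $F_J/F^0_J=1+O((\ell+\sum|t_j|)/\Delta)$. Hence, for all $t$, the difference $|F_J-F_J^0|$ is at most $C(\ell+\sum|t_j|)/\Delta$ times the right side of (2). Replacing $F_J$ by $F_J^0$ therefore changes $N_J$ by $O(\ell/\Delta)\Psi_J$.

It remains to integrate $F^0_J$. A Coulomb product with adjacent points $x,\zeta$ of charges $\kappa,-4$ has the form $F'\,\Pi(x)^\kappa\,\Pi(\zeta)^{-4}\sin^{-2}(\zeta-x)$, where $F'$ and the function $\Pi$ depend only on the other points. Its residue at $\zeta=x$ is
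$$-\frac4{\kappa-4}\,\partial_x\big[F'\,\Pi(x)^{\kappa-4}\big]. \tag{3}$$
The bracket is the Coulomb product with the two points merged into one of charge $\kappa-4$. The same holds for $F_J^0$, which is $O(|\zeta_j|^{\nu-4})$ at infinity. Close the $\zeta_1$-line to the left and the $\zeta_2$-line to the right. By (3), each integration removes $j$ from $J$ and applies $c_\kappa^{-1}\partial_{d_j}$. Since $s_a^{6/\kappa-1}F^0_\emptyset=s_aZ$, this proves (b). ∎

Define
$$\mathcal A_J=\frac\kappa8\partial_w^2-\frac{\kappa-6}4k_a\partial_w+\frac12\sum_{v\in\{x_1,a,x_2\}}k_v\partial_v-\frac12\sum_{j\in J}(1+k_j^2)+\alpha .$$

**Lemma 4.** $\mathcal A_JN_J=0$.

*Proof.* Let $F$ be a Coulomb product with charge $2$ at $w$ and total remaining charge $\bar\rho$. Put $\omega(\rho)=\rho(\rho+4-\kappa)/(4\kappa)$. Logarithmic differentiation and the identity $(k_v-k_u)\cot(v-u)=-1-k_uk_v$ give
$$\Big[\frac\kappa8\partial_w^2+\frac12\sum_{v\ne w}\big(k_v\partial_v-\omega(\rho_v)(1+k_v^2)\big)\Big]F=-\frac{\bar\rho(\bar\rho+4)}{8\kappa}F. \tag{4}$$
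We have $\omega(\kappa)=\omega(-4)=1$, $\omega(\kappa-4)=0$ and $\omega(2)=\omega(\kappa-6)$.

Apply (4) to $F_J$, for which $\bar\rho=2\kappa-6$, keeping the contours locally fixed. The $\zeta_j$-term is $\frac12\partial_{\zeta_j}(k_{\zeta_j}F_J)$ and integrates to zero. Apply (4) also to $s_a^{1-6/\kappa}$, for which $\bar\rho=\kappa-6$. The two values of $\bar\rho(\bar\rho+4)/(8\kappa)$ differ by $\alpha$. The equation for the quotient is $\mathcal A_JN_J=0$. ∎

## 3. Martingales and a uniform moment bound

Until $\gamma$ separates $0$ from $a$, parametrize it so that its radial Loewner maps satisfy $g_t'(0)=e^t$. Write $g_t(e^{2iv})=e^{2ih_t(v)}$. By [SW], the driving point $e^{2iw_t}$ and the maps $h_t$ satisfy
$$dw_t=\frac{\sqrt\kappa}2dB_t-\frac{\kappa-6}4\cot(h_t(a)-w_t)\,dt,\qquad \partial_th_t(v)=\frac12\cot(h_t(v)-w_t).$$
A configuration $\mathbf x$ thus evolves as a Markov process $\mathbf x_t$. Its lifetime is $\tau=\lim\tau_n$, where $\tau_n=\inf\{t:\Delta_t\le1/n\}$. We have $\dot\ell=-\sin\ell/(2s_1s_2)\le-\tan(\ell/2)$. So $\ell_t$ decreases, $\sin(\ell_t/2)\le e^{-t/2}$, and
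$$\ell_t\le\pi e^{-t/2}. \tag{5}$$

Fix $J$ and drop it from the notation. Put
$$[f]_t=1_{t<\tau}\,e^{\alpha t}f(\mathbf x_t)\prod_{j\in J}h_t'(x_j).$$
Up to time $t\wedge\tau_n$, the configuration stays in a compact set modulo translations. By Itô's formula, for smooth translation-invariant $f$,
$$[f]_{t\wedge\tau_n}-\int_0^{t\wedge\tau_n}[\mathcal Af]_u\,du\quad\text{is a martingale.} \tag{6}$$

**Lemma 5.** *There are $\epsilon,p_0>0$ such that*
$$\Lambda=\Psi\,s_a^{-\kappa/8}(s_1s_2)^{-\epsilon}\quad\text{and}\quad\Lambda^-=\Psi\,(s_1s_2)^{p_0}$$
*satisfy, whenever $\ell\le\ell_*<\pi$,*
$$\mathcal A\Lambda\le(C(\ell_*)-c\Delta^{-2})\Lambda,\qquad \mathcal A\Lambda^-\ge(c\Delta^{-2}-C(\ell_*))\Lambda^- .$$

*Proof.* Let $f=\Psi s_a^q(s_1s_2)^p$ and $U=qk_a+p(k_1+k_2)$. Using $\mathcal A_\emptyset G=0$, we compute $8\mathcal Af/f=Q_{q,p}-\kappa(q+2p)$, where
$$\begin{aligned}Q_{q,p}={}&\kappa U^2-(\kappa-4)\big(qk_a^2+pk_1^2+pk_2^2\big)\\&+\big(4k_a+2(\kappa-4)(k_1+k_2)\big)U+4\sum_{j\in J}k_j(k_a-k_j).\end{aligned}$$

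First consider this quadratic form on the cone $k_1\ge k_a\ge k_2\ge0$. Take $q=-\kappa/8$ and let $\lambda=1-\kappa(\kappa-4)/16<1$. In $Q_{q,0}$, the terms containing $k_1$ total at most $2(\kappa-4)qk_a^2$. Those containing $k_2$ are nonpositive if $2\notin J$, and equal $4(\lambda k_ak_2-k_2^2)$ otherwise. Therefore
$$Q_{q,0}\le\Big(\max(\lambda,0)^2-\frac{\kappa^2(8-\kappa)}{64}\Big)k_a^2 .$$
The coefficient is negative. This is clear if $\lambda\le0$. If $\lambda>0$, it follows from $\kappa^2(8-\kappa)/64=1+(\kappa-4)\lambda/4>1$.

It follows that on the cone
$$Q_{q,-\epsilon}\le-ck_a^2-\epsilon(\kappa-4-\kappa\epsilon)k_1^2+C\epsilon k_1k_a .$$
For a small fixed $\epsilon$, this is at most $-c'k_1^2$. Also $Q_{0,p_0}\ge(\kappa p_0^2-Cp_0)k_1^2\ge k_1^2$ for large $p_0$.

Now let $\ell\le\ell_*$. One of $x_1-w$ and $w+\pi-x_2$ is at least $(\pi-\ell_*)/2$, and by reflection we may assume it is the second. Then $(k_1,k_a,k_2)$ lies within distance $C(\ell_*)$ of the cone. Moving it to the cone changes the forms by at most $C(\ell_*)/\Delta$. Since $\Delta^{-2}=1+\max(k_1^2,k_2^2)$, the lemma follows. ∎

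**Proposition 6.** *For every configuration, $N>0$, and $\mathbb E[N]_t=N$ for all $t$. There is $t_1=t_1(\kappa)$ such that*
$$\int_t^{t+1}\mathbb E[\Lambda\Delta^{-2}]_u\,du\le CN\qquad(t\ge t_1). \tag{7}$$

*Proof.* **Step 1: the martingale property.** By (6) and Lemma 5, with $C_1$ depending on an upper bound for the initial $\ell$,
$$\mathbb E\big(e^{-C_1(t\wedge\tau_n)}[\Lambda]_{t\wedge\tau_n}\big)+c\,\mathbb E\int_0^{t\wedge\tau_n}e^{-C_1u}[\Lambda\Delta^{-2}]_u\,du\le\Lambda. \tag{8}$$
By Lemma 3(a), $|N|\le C(\ell_*)\Delta^\epsilon\Lambda$. So in the identity $N=\mathbb E[N]_{t\wedge\tau_n}$, the event $\tau_n\le t$ contributes $O(n^{-\epsilon})$. Fatou's lemma and (8) make $[\Lambda]_t$ integrable. Dominated convergence now gives $N=\mathbb E[N]_t$.

**Step 2: a lower bound.** Choose $\delta\in(0,1)$ such that $\mathcal A\Lambda\le-\Lambda$ and $\mathcal A\Lambda^-\ge0$ when $\ell\le1$ and $\Delta\le\delta$. By Lemma 3(b), there are $\ell_0\in(0,\delta)$ and $c_0>0$ such that $f=N-c_0\Lambda^-$ is nonnegative when $\ell\le\ell_0$ and $\Delta\ge\delta$.

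Start with $\ell\le\ell_0$ and $\Delta<\delta$, and let $S$ be the first time that $\Delta=\delta$. Up to $S\wedge\tau_n$, both $[f]_t$ and $e^t[\Lambda]_t$ are supermartingales. Also $|f|\le C\Delta^\epsilon\Lambda$ and $[f]_S\ge0$. Hence
$$f\ge\mathbb E[f]_{t\wedge\tau_n\wedge S}\ge-C(e^{-t}+n^{-\epsilon})\Lambda.$$
Letting $t,n\to\infty$ gives $f\ge0$. Thus, with $m=2p_0+2\epsilon+1$,
$$N\ge c_0\Delta^m\Lambda\qquad\text{whenever }\ell\le\ell_0. \tag{9}$$

**Step 3: a Nash-type argument.** Start with $\ell\le\ell_0$, and put $\phi(t)=e^{-C_1t}\mathbb E[\Lambda]_t/N$. By (8), Fatou's lemma and the Markov property,
$$\phi(t)+\frac cN\int_{t'}^t\mathbb E[\Lambda\Delta^{-2}]_u\,du\le\phi(t'),\qquad0\le t'\le t\le2. \tag{10}$$
By (9) and Step 1, $\mathbb E[\Delta^m\Lambda]_u\le CN$. Hölder's inequality then gives $\mathbb E[\Lambda\Delta^{-2}]_u\ge cN\phi(u)^{1+2/m}$.

By (10), the decreasing function $\phi$ therefore spends time at most $C2^{-2i/m}$ in $(2^i,2^{i+1}]$. Summing over the levels visited during $[0,1]$ yields $1\le C\phi(1)^{-2/m}$. So $\phi(1)\le C$, and (10) proves (7) with $t=1$ for these configurations.

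**Step 4: general configurations.** Choose $t_0$ with $\pi e^{-t_0/2}\le\ell_0$, and set $t_1=t_0+1$. Step 1 with $J=\emptyset$ shows that $\mathbb P[\tau>t_0]>0$. Hence $N=\mathbb E[N]_{t_0}>0$ by (5) and (9). For $t\ge t_1$, apply Step 3 at time $t-1$. The left side of (7) is then at most $C\,\mathbb E[N]_{t-1}=CN$. ∎

## 4. Returns to the boundary

For a state, put
$$D_j=|b_j-a|,\qquad L=D_1+D_2,\qquad R(\mathbf b)=s_a^{-1-\kappa/8}Z(D_1,D_2).$$

**Lemma 7.** *Let $L\le1$. The probability that $B(0,1/4)$ contains an admissible cut point whose past meets the arc $(b_1,b_2)$ is at most $CL^\eta R(\mathbf b)$.*

*Proof.* The inequality $\kappa/2-2+\eta\le1+\kappa/8$ is equivalent to $(3\kappa-8)(\kappa-8)\le0$, so it holds. By homogeneity of $Z$, it suffices to bound the probability by
$$C\,Z(D_1/s_a,D_2/s_a)\,(L/s_a)^\eta. \tag{11}$$

Reverse $\gamma$ and map $\mathbb D$ to $\mathbb H$ by the Möbius map of modulus $|\zeta-e^{2ia}|/|\zeta-e^{2iw}|$. By [MS], we obtain an SLE$_\kappa$ $\tilde\gamma$ from $0$ to $\infty$, with chordal maps $\tilde g_t$ and driving function $W$. The image of $B(0,1/4)$ lies in $\{|\zeta|>1/2\}$. The arc $(b_1,b_2)$ becomes $(-\xi_1,\xi_2)$, where $\xi_j=\sin D_j/\sin(b_j-w)\in(0,\infty]$. Note that $\xi_j\le2D_j/s_a$ if $D_j\le s_a/2$.

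Let $S$ be the first time that $|\tilde\gamma|=1/2$, and let $T'$ be the hitting time of $\mathbb R\setminus(-\xi_1,\xi_2)$. On our event, $S<T'$, and after $S$ the curve visits a point of $(-\xi_1,\xi_2)\setminus\tilde\gamma[0,S]$.

**Case $L>s_a/12$.** Say $D_2\le D_1$. It suffices to obtain the bound $C(D_2/s_a)^{1-\nu}$, and we may assume $D_2\le s_a/2$. The process $(\tilde g_t(\xi_2)-W_t)/\sqrt\kappa$ is Bessel of dimension $1+\nu$, so $\mathbb P[T'\ge t]\le C(\xi_2^2/t)^{(1-\nu)/2}$. The hull at time $t$ has radius at most $4\max(\sqrt t,\sup_{[0,t]}|W|)$ [L, Lemma 4.13]. By Doob's inequality,
$$\mathbb P[S<T']\le\mathbb P[T'\ge1/64]+C\,\mathbb E(T'\wedge1)\le C\xi_2^{1-\nu},$$
as required.

**Case $L\le s_a/12$.** Put $X_1=W-\tilde g(-\xi_1)$, $X_2=\tilde g(\xi_2)-W$ and $Y=X_1+X_2$. Then $Y$ increases, and $Y_0\le1/6$. In the time $v=\log(Y/Y_0)$, the ratio $V=X_2/Y$ solves
$$dV=(1-2V)\,dv+\sqrt{\kappa U/2}\;dB_v,\qquad U=V(1-V).$$
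Set $U=0$ after $T'$. The drift of $U^p$ is
$$p\big(1+\tfrac\kappa4(p-1)\big)(1-4U)U^{p-1}-\tfrac\kappa2pU^p .$$
Taking $p=1-\nu$ gives $\mathbb EU_v^{1-\nu}\le e^{-(\kappa/2-2)v}U_0^{1-\nu}$. For $p=2-2\nu$, the drift is at least $cU^{-\eta}-CU^{1-\nu}$, and $U^p\le U^{1-\nu}$.

Define $v_0>0$ by $Y_0e^{v_0+1}=1/2$. Itô's formula with $p=2-2\nu$, localized away from $U=0$, gives
$$\int_{v_0}^{v_0+1}\mathbb E(U_v^{-\eta};U_v>0)\,dv\le CY_0^{\kappa/2-2}U_0^{1-\nu}=CZ(\xi_1,\xi_2).$$
Fix a deterministic $v\in[v_0,v_0+1]$ at which the integrand obeys this bound.

For $t<T'$, the number $Y_t/4$ is the logarithmic capacity of the union of the hull, its reflection and $[-\xi_1,\xi_2]$. A continuum has capacity at least a quarter of its diameter, so $Y_t\ge\operatorname{diam}\tilde\gamma[0,t]$. On our event, the level $v$ is therefore reached by time $S$.

At that level, the unswallowed parts of $(-\xi_1,\xi_2)$ map to intervals of lengths at most $\xi_1,\xi_2$, since $\tilde g'\le1$ there. Their outer endpoints are at distances $X_1,X_2\ge cU_v$ from $W$. By (1), the conditional probability of hitting them is at most $C(Y_0/U_v)^\eta$. Our event thus has probability at most $CY_0^\eta Z(\xi_1,\xi_2)$, which gives (11). ∎

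## 5. Proof of Theorem 1

Let $T$ be the first time that $\gamma$ hits the arc $[y_1,y_2]$, which may be a single point, or separates it from $0$. For $t<T$, let $\Gamma_t$ be the component containing $a$ of the arc $(b_1,b_2)$ minus $\gamma[0,t]$. Let $\mathbf b_t$ be the state formed by $w_t$, the images of $y_1,a,y_2$, and the endpoints of $h_t(\Gamma_t)$. Functions of $\mathbf b_t$ are set to zero for $t\ge T$. By (5), $L_t\le\pi e^{-t/2}$.

Write $G(\mathbf b)=G(w,b_1,a,b_2)$, which is zero if $b_1=w$ or $b_2=w+\pi$. Define
$$\mu(t)=e^{\alpha t}\,\mathbb E\,G(\mathbf b_t).$$

**Step 1: comparing $\mu$ with $M$.** For a nonnegative family $f$, the substitution $x_j\mapsto h_t(x_j)$ gives $e^{\alpha t}\langle f\rangle(\mathbf b_t)=\langle[f]_t\rangle(\mathbf b)$. Proposition 6 and Tonelli's theorem yield
$$e^{\alpha t}\,\mathbb EM(\mathbf b_t)=M(\mathbf b)>0. \tag{12}$$
By the fundamental theorem of calculus, $\langle(\partial_JZ)_J\rangle=Z(D_1,D_2)$. So Lemma 3(a) gives $M+G\le CZ(D_1,D_2)$ when $L\le1$. With (12) at $t=t_0$, this shows that $M$ is finite for every state.

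For $L\le1$ we also have
$$|M-G|\le C(L/s_a)Z(D_1,D_2)\le CLR. \tag{13}$$
If $L>s_a/2$, this follows from the preceding bound. Otherwise $\Delta\ge s_a/2\ge\ell$ for all configurations involved. Lemma 3(b) then shows that $M$ and $G$ both equal $s_aZ(D_1,D_2)(1+O(L/s_a))$.

For $\ell\le1$,
$$\Lambda_J\Delta^{-2}\ge c\,s_a^{\eta-\kappa/8}\Delta^{-2\nu}\,\partial_JZ\ge c\,s_a^{-1-\kappa/8}\,\partial_JZ .$$
Integrating (7) therefore gives
$$\int_t^{t+1}e^{\alpha u}\,\mathbb ER(\mathbf b_u)\,du\le CM(\mathbf b)\qquad(t\ge t_1). \tag{14}$$
Combining (12), (13) and (14),
$$\int_t^{t+1}|M(\mathbf b)-\mu(u)|\,du\le Ce^{-t/2}M(\mathbf b)\qquad(t\ge t_1). \tag{15}$$

**Step 2: applying Theorem Z.** Fix a small $r_1=r_1(\kappa)$ and consider times with $e^tr\le r_1$. By Koebe's theorem, $\gamma$ has not reached $B(0,r)$ by time $t\wedge T$. Let $E$ be the event that $B(0,r)$ contains an admissible cut point. Then $E\subset\{t<T\}$ almost surely.

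Given $\gamma[0,t]$ with $t<T$, the curve $g_t(\gamma(t+\cdot))$ is a chordal SLE$_\kappa$. The map $g_t^{-1}$ is injective on $\mathbb D\cup g_t(\Gamma_t)$, and its image there avoids $\gamma[0,t]\cup A_1$. It sends the rest of the circle into $\gamma[0,t]\cup\overline{A_1}$. So, almost surely, the admissible cut points in $B(0,r)$ correspond exactly to the $\mathbf b_t$-admissible cut points of the new curve in $g_t(B(0,r))$. This set lies between the discs of radii $e^tr(1\pm Ce^tr)$ about $0$.

Let $E^t\subset E$ be the event that one of these cut points has a past avoiding $\Gamma_t$. For the new curve, this is the event of Theorem Z. Hence
$$\mathbb P[E^t\mid\gamma[0,t]]=C_0r^\alpha e^{\alpha t}G(\mathbf b_t)\big(1+O((e^tr)^{\beta_0})\big). \tag{16}$$
If $g_t(\Gamma_t)$ abuts the driving point, both sides vanish, because SLE$_\kappa$ immediately hits the boundary on both sides of its starting point.

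The events $E^t$ increase with $t$. For $t'<t$ we have $E^t\setminus E^{t'}=E^t\cap\{\Gamma_t\ne\Gamma_{t'}\}$, since $\Gamma_t\neq\Gamma_{t'}$ means that $\gamma[0,t]$ meets $\Gamma_{t'}$. Integrating (16) over $\{\Gamma_t\ne\Gamma_{t'}\}$ gives
$$\mathbb P[E^t\setminus E^{t'}]=C_0r^\alpha\mu(t',t)\big(1+O((e^tr)^{\beta_0})\big), \tag{17}$$
where $\mu(t',t)\ge0$ does not depend on $r$. Letting $r\to0$ and using (16) shows that $\mu(t',t)=\mu(t)-\mu(t')$. So $\mu$ is nondecreasing, and (15) implies
$$0\le M(\mathbf b)-\mu(t)\le Ce^{-t/2}M(\mathbf b)\qquad(t\ge0).$$

**Step 3: conclusion.** Let $n=\lfloor\log(r_1/r)\rfloor$, with $r$ so small that $n\ge t_1+1$. Add (16) at time $0$ to (17) over the unit intervals up to $n$. Since $\beta_0>1/2$,
$$\mathbb P[E^n]=C_0r^\alpha\Big(\mu(n)+O\Big(M(\mathbf b)\sum_{i=0}^ne^{-i/2}(e^ir)^{\beta_0}\Big)\Big)=C_0r^\alpha M(\mathbf b)\big(1+O(r^{1/2})\big).$$
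On $E\setminus E^t$, the new curve realizes the event of Lemma 7 for the state $\mathbf b_t$. By (14),
$$\mathbb P[E\setminus E^n]\le\int_{n-1}^n\mathbb P[E\setminus E^t]\,dt\le Ce^{-\eta n/2}\int_{n-1}^n\mathbb ER(\mathbf b_t)\,dt\le Cr^{\alpha+\eta/2}M(\mathbf b).$$
Since $\eta/2=4/\kappa-1/2<1/2$, the theorem follows. ∎

## 6. Proof of Theorem 2

Take $J=\{1,2\}$ and $\theta=a-w$. The factors of $F_J^*$ pairing $\{x_1,\zeta_1\}$ with $\{x_2,\zeta_2\}$ have product
$$\sin^{\kappa/2}\ell\;\sin^{2\nu}(\ell/2)\,\big[\sin(d_2+d_1/2)\sin(d_1+d_2/2)\big]^{-2}.$$
This product is bounded. For $\ell\le2$ it is comparable to $\ell^\sigma$. For $\ell>2$ and, say, $d_1\le d_2$, the two sines in brackets are at least $\frac12\sin\ell$ and $c$ respectively. Thus, for all configurations,
$$s_a^{6/\kappa-1}F_J^*\le Cs_a^{\eta}\prod_{j=1}^2s_j\,(s_j+s_a)^{-\nu}d_j^{-1-\nu}. \tag{18}$$

### Part (a)

Let $w=0$ and $\theta\le\pi/2$. Substitute $x_1=\theta u$, $d_2=y$ and $t_j=d_jt_j'$. By (2) and (18), the integrand for $\Phi(\theta)/\theta$ is dominated by $C(1-u)^{-\nu}y^{-\nu}\prod(1+|t_j'|)^{-2-\nu}$. So $\Phi$ is continuous, and $\Phi(\theta)/\theta\to c_\kappa^2P_1P_2$ as $\theta\to0$, where
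$$P_1=\int_0^1u(1-u)\int_{\Re\zeta=(1+u)/2}\frac{\zeta^{-\nu}(1-\zeta)^{-\nu}}{(\zeta-u)^2}\,\frac{d\zeta}i\,du,$$
$$P_2=\int_0^\pi\!\int_{\mathbb R}\frac{\sin^{\kappa/2}y}{|\sin(y/2+it)|^4}\,dt\,dy>0.$$
Wrapping the contour around $[1,\infty)$ turns the inner integral of $P_1$ into
$$2\sin(\pi\nu)\int_1^\infty\zeta^{-\nu}(\zeta-1)^{-\nu}(\zeta-u)^{-2}\,d\zeta>0.$$
Symmetry and the positivity of $\Phi$ complete the proof.

### Part (b)

**The equation at $w$.** Write $N=N_{\{1,2\}}$. In the variables $\theta$ and $u_j=x_j-a$, Lemma 4 reads
$$\mathcal LN+\nu\sum_j\partial_{u_j}\big[(k_j-k_a)N\big]=0, \tag{19}$$
on the rectangle $-\theta<u_1<0<u_2<\pi-\theta$.

Write $N=s_1s_2\tilde N$. By (2) and (18), $\tilde N=O((d_1d_2)^{-\nu})$ locally uniformly in $\theta$. The same holds for its $\theta$-derivatives. Indeed, $\theta$ enters the integrand only through $s_a$ and the $\sin(\zeta_j-w)$, and $\sin(\Re\zeta_j-w)\ge s_a/2$. These functions extend continuously to the sides $u_1=-\theta$ and $u_2=\pi-\theta$. Put
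$$H(\theta)=\int_0^{\pi-\theta}s_2\tilde N\big|_{u_1=-\theta}\,du_2 .$$

Since $N$ vanishes on those two sides, Leibniz's rule and reflection give
$$\mathcal L\Phi=\iint\mathcal LN+H(\theta)+H(\pi-\theta).$$
Now integrate (19). The flux vanishes at $u_j=0$, where $k_j-k_a=O(d_j)$. The other two sides give $\iint\mathcal LN=\nu(H(\theta)+H(\pi-\theta))$. Hence
$$\mathcal L\Phi=(1+\nu)\big(H(\theta)+H(\pi-\theta)\big). \tag{20}$$

**The equation at $a$.** The function $H$ is $c_\kappa^2s_a^{6/\kappa-1}$ times the integral of the Coulomb product of $w,\zeta_1,a,\zeta_2,x_2$ with charges $\kappa+2,-4,2,-4,\kappa$. Move the $\zeta_2$-line across $x_2$, to the midpoint of $x_2$ and $w+\pi$. By (3), the residue is the $x_2$-derivative of a function vanishing at $x_2=a$ and at $x_2=w+\pi$. It therefore contributes nothing to $H$.

The points can now be listed as $a,x_2,\zeta_2,w+\pi,\zeta_1+\pi$ without changing the product. Apply (4) with $a$ as the distinguished point. Again $\bar\rho=2\kappa-6$, but now $\omega(\kappa+2)=\omega(2)+2$. Also, $\mathcal L$ is invariant under $\theta\mapsto\pi-\theta$. We obtain the analogue of (19) with the single variable $x_2-w-\pi$, and with $\mathcal L-2\nu\sin^{-2}\theta$ in place of $\mathcal L$.

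The $x_2$-integrand vanishes linearly at $a$. As $d=w+\pi-x_2\to0$, it and its $\theta$-derivatives are $O(d^{\kappa/2-2-\nu})=O(d^{-\nu})$: the pair $x_2,w+\pi$ contributes $d^{\kappa/2+1}$, and the $\zeta_2$-integral contributes $O(d^{-3-\nu})$. The argument for (20) thus applies again and gives
$$(\mathcal L-2\nu\sin^{-2}\theta)H=(1+\nu)c_\kappa^2\sin^{6/\kappa-1}\theta\iint\hat F\,dt_1dt_2. \tag{21}$$
Here $\hat F$ is the Coulomb product of $0$, $\frac\theta2+it_1$, $\theta$, $\frac{\theta+\pi}2+it_2$ with charges $\kappa+2,-4,\kappa+2,-4$. Explicitly,
$$\hat F=\frac{4^{2+\nu}\,\sin^{(\kappa+2)^2/2\kappa}\theta\;\cosh^{2\nu}(t_1-t_2)}{[(\cosh2t_1-\cos\theta)(\cosh2t_2+\cos\theta)]^{2+\nu}} .$$

Substitute $e^{2t_j}=\big|\sin\frac{\phi_j+\theta}2\big/\sin\frac{\phi_j-\theta}2\big|$, with $\phi_1,\phi_2$ ranging as in $K$. Put $\chi_j=|\cos\theta-\cos\phi_j|$. The two factors in the denominator become $\sin^2\theta/\chi_j$, and
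$$|dt_j|=\frac{\sin\theta}{2\chi_j}\,d\phi_j,\qquad\cosh(t_1-t_2)=\frac{\sin\theta\,\sin\frac{\phi_1-\phi_2}2}{\sqrt{\chi_1\chi_2}} .$$
So the right side of (21) equals $4^{1+\nu}(1+\nu)c_\kappa^2\sin^{\kappa/2-5}\theta\,K(\theta)$. The formula for $\hat F$ shows that it is smooth and symmetric about $\pi/2$. Together, (20) and (21) give the stated equation.

**Uniqueness.** The symmetric solutions of the homogeneous equation form a two-dimensional space. Differentiation shows that one of them is
$$f_1=\sin\theta-\sigma(\theta-\pi/2)\cos\theta.$$
Indeed, $\mathcal Lf_1$ is a multiple of $\eta/\sin\theta+(2-2\nu)\sin\theta$, which $\sin^2\theta\,\mathcal L-2\nu$ annihilates. Note that $f_1$ is analytic at $0$ and $f_1(0)\ne0$.

Another is a nonzero symmetric solution $f_2$ of $\mathcal Lf_2=0$. The indicial exponents of $\mathcal L$ at $0$ are $0$ and $\eta\in(0,1)$. Its analytic solution is $\cos\theta$, which is not symmetric. So $f_2$ has a nonzero $\theta^\eta$ term. Thus $f_1,f_2$ form a basis, and no nonzero combination of them is $O(\theta)$.

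### Part (c)

Let $\kappa=6$, and let $A(\theta)$ be the integral in (c). It is symmetric, is $O(\theta)$ at $0$, and satisfies $A''=-\sin^{4/3}\theta$. Differentiation gives
$$(\sin^2\theta\,\mathcal L-\tfrac43)\mathcal LA=\tfrac59(5\sin^2\theta-4)A+\tfrac{20}9\sin\theta\cos\theta\,A'+\tfrac23\sin^{10/3}\theta. \tag{22}$$

To compute $K'$ for $\theta\le\pi/2$, use $\psi=(\phi_1-\phi_2)/2$ and $u=(\phi_1+\phi_2)/2$. By symmetry we may restrict to $\psi\le\pi/2$, where $|\theta-\psi|<u<\theta+\psi$. Thus
$$\begin{aligned}K'(\theta)&=8\sin\theta\int_0^{\pi/2}\sin^{4/3}\psi\int_{|\theta-\psi|}^{\theta+\psi}(\cos\theta-\cos u\cos\psi)\,du\,d\psi\\&=16\sin\theta\cos\theta\,A-\tfrac{24}5\sin^2\theta\,A'.\end{aligned}$$
The derivative of (22) is $\frac{25}{72}K'$, and both (22) and $K$ vanish at $0$. So (22) equals $\frac{25}{72}K$, on all of $(0,\pi)$ by symmetry. Since $c_6=1/(4\pi)$, the uniqueness in (b) gives $\Phi=2^{10/3}\pi^{-2}A$. ∎

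## References

- [CL] G. Cai and X. Li, *On natural measures of SLE- and CLE-related random fractals*, arXiv:2205.01584.
- [D] J. Dubédat, *Euler integrals for commuting SLEs*, J. Stat. Phys. 123 (2006).
- [DF] V. Dotsenko and V. Fateev, *Conformal algebra and multipoint correlation functions in 2D statistical models*, Nucl. Phys. B 240 (1984).
- [KMS] K. Kavvadias, J. Miller and L. Schoug, *Conformal removability of non-simple Schramm–Loewner evolutions*, arXiv:2302.10857.
- [L] G. Lawler, *Conformally Invariant Processes in the Plane*, AMS, 2005.
- [LV] J. Lenells and F. Viklund, *Schramm's formula and the Green's function for multiple SLE*, arXiv:1701.03698.
- [MS] J. Miller and S. Sheffield, *Imaginary geometry III: reversibility of SLE$_\kappa$ for κ ∈ (4,8)*, Ann. of Math. 184 (2016).
- [MW] J. Miller and H. Wu, *Intersections of SLE paths: the double and cut point dimension of SLE*, Probab. Theory Related Fields 167 (2017).
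- [RS] S. Rohde and O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).
- [SW] O. Schramm and D. Wilson, *SLE coordinate changes*, New York J. Math. 11 (2005).
- [Z] D. Zhan, *Green's function for cut points of chordal SLE attached with boundary arcs*, arXiv:2004.02242.
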